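\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{define}[equation]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lp}{l^{proj}}
\newcommand{\lin}{l^{lin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A direct count of irreducible modules]{A direct count of irreducible modules for profinite groups}
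\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corob Cook, Kionke and Vannacci found one sufficient and one necessary condition, both in terms of crown-based powers, for a profinite group to have uniformly bounded exponential representation growth (UBERG). We give a short proof of their theorem. The original argument enumerates the possible images of a representation and the epimorphisms onto each image, using the theory of Jaikin-Zapirain and Pyber. We count actions on matrix algebras instead, and need none of that theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a profinite group, and let $r(G,F,n)$ count its irreducible representations of dimension $n$ over a finite field $F$, up to equivalence. For a $d$-generated group, choosing one matrix for each generator gives $r(G,F,n)\le |F|^{dn^2}$. The group has \emph{UBERG} if the exponent can be made linear, that is, if $r(G,F,n)\le |F|^{an}$ for some $a$ independent of $F$ and $n$. Kionke and Vannacci \cite{KV} introduced this property in their work on random relations in profinite groups. It is also the condition under which the zeta function of \cite{CKV2} is defined.

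Jaikin-Zapirain and Pyber \cite{JP} characterised positive finite generation by the sizes of the non-abelian crown-based powers among the quotients of $G$. Corob Cook, Kionke and Vannacci \cite[Theorem A]{CKV} showed that the same quotients largely govern UBERG. The purpose of this article is to give a simpler proof of their result.

\subsection*{Main result}

The crown-based powers $L_k$ and the lengths $\lp$ and $\lin$ are defined in Section~\ref{sec:lengths}.

\begin{introthm}\label{thm:A}
Let $G$ be a profinite group. Below, $L$ ranges over the finite monolithic groups whose minimal normal subgroup $K$ is non-abelian.
\begin{enumerate}[(i)]
\item Assume that $G$ is generated by $d\ge1$ elements and that, for some $b$, every quotient of $G$ of the form $L_k$ satisfies $k\le \lp(K)^b$. Then $G$ has UBERG. More precisely,
\[ r(G,F,n)\le |F|^{c\max(d,b)\,n} \]
for an absolute constant $c$.
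\item Assume that, for every $b$, some quotient of $G$ of the form $L_k$ satisfies $k>\lin(K)^b$. Then $G$ does not have UBERG.
\end{enumerate}
\end{introthm}

The substance lies in part (i). In \cite{CKV} one counts the irreducible linear groups $T$ that can occur as images, and then the epimorphisms $G\to T$. This takes three substantial results from \cite{JP}: the enumeration of $d$-generated irreducible linear groups (Proposition~6.1), the structure of large primitive linear groups (Proposition~5.7, which rests on \cite{LS}), and the characterisation of exponential subgroup growth (Theorem~10.2). It also follows the case analysis of \cite[Proposition 7.1]{JP}.

We neither list the linear groups $T$ nor bound their orders. An irreducible module is induced from a primitive module $W$ for a subgroup $H$. Up to scalars, $W$ is determined by the action of $H$ on a matrix algebra, and this algebra is a tensor product of algebras with no invariant subalgebra besides the obvious two. Each of these factors is spanned by a projective representation of a single chief factor of $H$. An abelian chief factor is so small that we can write down a presentation of the algebra. A non-abelian one determines the whole action, together with its projective representation, and the hypothesis limits the number of such chief factors. The same bound on chief factors limits the number of subgroups $H$, by a short induction.

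No result of \cite{CKV} or \cite{JP} is used. The classification of finite simple groups enters through the standard facts stated in Sections~\ref{sec:simple} and~\ref{sec:perm}.

Several ideas are borrowed. Breaking up a module by induction, field extension and tensor products goes back to Clifford \cite{Cl} and underlies Aschbacher's theorem \cite{As}. Sorting chief factors by their outer action comes from the theory of crowns \cite{DL} and is used in \cite{JP,CKV}. Proposition~\ref{prop:growth} is known from \cite{JP}; the proof given here uses primitive groups in the way familiar from subgroup growth \cite[Chapter 3]{LuS}. Jezernik \cite{Je} recently counted complex representations through pairs $(H,W)$ as above, enumerating the primitive images by an adaptation of \cite{JP}. Finally, part (ii) follows the strategy of \cite{CKV}, with the preparatory lemmas on automorphism groups replaced by Lemma~\ref{lem:aut}.

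\subsection*{Organisation of the article}
Section~\ref{sec:prelim} contains the definitions and the results we quote. In Section~\ref{sec:chief} we count the subgroups of $G$ and their non-abelian chief factors. The two parts of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:sufficient} and~\ref{sec:necessary}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
All implied constants in $O(\cdot)$ are absolute. The letter $S$ denotes a non-abelian finite simple group and $\tilde S$ its universal central extension. For a finite group $H$ we write
\begin{itemize}
\item $\cl(H)$ for the number of conjugacy classes;
\item $s_x(H)$ for the number of subgroups of index at most $x$;
\item $\rk_K(H)$ for the number of factors isomorphic to $K$ in a chief series.
\end{itemize}
By the Jordan--H\"older theorem, the chief factors of $H$ isomorphic to $K$ fall into at most $\rk_K(H)$ classes under $H$-equivariant isomorphism.

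\subsection{Crown-based powers and lengths}\label{sec:lengths}
A finite group $L$ is \emph{monolithic} if it has exactly one minimal normal subgroup $K$. Its $k$th \emph{crown-based power} is
\[ L_k=\{(x_1,\dots,x_k)\in L^k : x_1K=\dots=x_kK\}. \]

The \emph{size} of a linear or projective representation of dimension $m$ over a finite field $E$ is $|E|^m$. Choose a non-trivial irreducible projective representation $U$ of $S$ of least size, say of dimension $m$ over its endomorphism field $E$. As in \cite{CKV}, set $\lp(S)=|E|^m$, and set $\lin(S)=|E|^m$ if $U$ lifts to a linear representation of $S$ and $\lin(S)=|E|^{m^2}$ otherwise. For $K=S^t$ put $\lp(K)=\lp(S)^t$ and $\lin(K)=\lin(S)^t$.

Whichever $U$ is chosen, $S$ has a non-trivial module of size $\lin(S)$, namely $U$ or $\End_E(U)$. We need nothing else about $\lin$.

\subsection{Finite simple groups}\label{sec:simple}
For $S$ of Lie type, let $q=p^e$ be the usual field parameter and let $r$ be the rank of the ambient algebraic group. We regard type $B_r$ in characteristic $2$ as type $C_r$. Our estimates are unaffected by finitely many groups $S$, and with finitely many exceptions the following hold.

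\begin{enumerate}[(S1)]
\item If $S=\Alt(n)$, then $|\Out(S)|=|Z(\tilde S)|=2$, and non-trivial projective representations of $S$ have dimension at least $n-2$ over every field \cite[Section 5.1 and Proposition 5.3.7]{KL}.
\item If $S$ is of Lie type, then $|\Out(S)|=O(r\log q)$ and $\tilde S$ is the simply connected version of $S$ \cite[Section 5.1]{KL}. Moreover $\cl(\tilde S)\le 27.2\,q^r$ \cite[Theorem 1.1]{FG}, and proper subgroups of $S$ have index at least $q^r$ (see the table of minimal degrees in \cite[Section 3]{GMPS}).
\end{enumerate}

A non-trivial projective representation gives a non-trivial action on the points of a projective space. So (S2) implies
\begin{equation}\label{eq:qr}
\lp(S)\ge q^r .
\end{equation}

\begin{lem}\label{lem:simple}
Both $|\Out(S)|$ and $\cl(\tilde S)$ are at most $\lp(S)^{O(1)}$. For $x\ge2$, at most $x^{O(1)}$ groups $K=S^t$ satisfy $\lp(K)\le x$.
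\end{lem}
\begin{proof}
For $S=\Alt(n)$ we have $\lp(S)\ge 2^{n-2}$, while $\cl(\tilde S)\le 4\cl(\Sym(n))\le 2^{n+1}$. For groups of Lie type use (S2) and \eqref{eq:qr}. If $\lp(S^t)\le x$, then $t$, and either $n$ or both $q$ and $r$, are $O(x)$.
\end{proof}

Three more facts about groups of Lie type are needed for part (ii) only.

\begin{enumerate}[(S1)]
\setcounter{enumi}{2}
\item The inner, diagonal and field automorphisms generate a subgroup of index at most $6$ in $\Aut(S)$. This subgroup acts faithfully and semilinearly on the Chevalley Lie algebra, which has dimension at most $4r^2$ over a field of order at most $q^3$. The index of $S$ in the group of inner-diagonal automorphisms is $|Z(\tilde S)|$, which is at most $4$ unless $\tilde S$ is $\SL_{r+1}(q)$ or $\SU_{r+1}(q)$. See \cite[Chapters 12 and 14]{Ca} and \cite[Section 2.5]{GLS}.
\item If $r\ge12$, non-trivial representations of $S$ in characteristic other than $p$ have dimension at least $(q^r-1)/2$ \cite{LaS}.
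\item If $r\ge 12$, each simple $\overline{\F}_p\tilde S$-module is uniquely of the form $\bigotimes_{i=0}^{e-1}M_i^{(p^i)}$, with $M_i$ simple $p$-restricted modules for the algebraic group. A Frobenius twist shifts the set $\{i: M_i\text{ is non-trivial}\}$ by $1$ modulo $e$ \cite{St}. A non-trivial $M_i$ has dimension greater than $r$, and has dimension at least $r^2/2$ unless it is the natural module or its dual \cite[Theorem 5.1]{Lu}.
\end{enumerate}

\subsection{Primitive permutation groups}\label{sec:perm}
A primitive subgroup of $\Sym(v)$ that does not contain $\Alt(v)$ has order less than $4^v$ \cite{PrS}, and $\Sym(v)$ has at most $v^{O(\log v)}$ conjugacy classes of primitive subgroups \cite{PyS}. We use only the following weak consequence, for which Babai's earlier count of the maximal ones \cite{Ba} would also do.

\begin{enumerate}[(P)]
\item There is a list of $2^{O(v)}$ subgroups of $\Sym(v)$, each of order less than $4^v$, such that every primitive subgroup is conjugate to a subgroup of a listed group, apart from $\Alt(v)$ and $\Sym(v)$ when $v\ge7$.
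\end{enumerate}

\section{Chief factors and subgroup growth}\label{sec:chief}

Any finite set of irreducible representations of a profinite group factors through one finite quotient, and the hypothesis of Theorem~\ref{thm:A}(i) passes to quotients. We may also increase $d$ and $b$ until they agree. So in this section and the next we assume:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{$G$ is finite and $d$-generated, and $k\le\lp(K)^d$}\\
\text{for every quotient $L_k$ of $G$ with $K$ non-abelian.}
\end{gathered}
\end{equation}
Throughout, $H$ is a subgroup of $G$ and $h=|G:H|$. By Schreier's formula, $H$ is generated by $dh$ elements.

\begin{lem}\label{lem:rankG}
$\rk_{S^u}(G)\le s_u(G)\,\lp(S)^{O(du)}$.
\end{lem}
\begin{proof}
Put $K=S^u$ and fix a chief series of $G$. For each subgroup of index $u$, fix one homomorphism $G\to\Sym(u)$ describing the action on its cosets. A chief factor isomorphic to $K$ has its simple factors permuted transitively by $G$, so it can be identified with $K$ in such a way that this permutation action is one of those we have fixed. Its outer action
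\[ \theta\colon G\to\Out(K)=\Out(S)\wr\Sym(u) \]
is then one of at most $s_u(G)|\Out(S)|^{du}$ homomorphisms. By Lemma~\ref{lem:simple}, it suffices to show that at most $\lp(K)^d$ factors of the series share the same $\theta$.

Let $X_1/Y_1,\dots,X_k/Y_k$ be such factors, listed from the top down, with actions $\phi_i\colon G\to\Aut(K)$. Let $L$ be the preimage of $\theta(G)$ in $\Aut(K)$. It is monolithic with minimal normal subgroup $K$. The map $\phi=(\phi_1,\dots,\phi_k)$ sends $G$ into $L_k$ and onto $L_k/K^k\cong\theta(G)$. We have $\phi_j(X_j)=K$, so $\theta(X_j)=1$ and $\phi(X_j)\le K^k$. Also $\phi_i(X_j)=1$ for $i<j$, because $X_j\le Y_i$. This triangular shape shows that the groups $\phi(X_j)$ generate $K^k$. Hence $\phi(G)=L_k$, and $k\le\lp(K)^d$ by \eqref{eq:hyp}.
\end{proof}

\begin{lem}\label{lem:rankH}
$\rk_{S^t}(H)\le s_{ht}(G)\,\lp(S)^{O(dht)}$.
\end{lem}
\begin{proof}
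Let $C$ be the core of $H$ in $G$. Take a chief series of $G$ through $C$, refine the part below $C$ to a chief series for the action of $H$, and continue it up to $H$. There are at most $\log_2(h!)\le h^2$ factors above $C$. A factor isomorphic to $S^t$ below $C$ corresponds to an $H$-orbit of length $t$ on the simple factors of a chief factor $S^u$ of $G$. Since $G$ is transitive on these $u$ factors, $u\le ht$, and so there are at most $h$ such orbits in $S^u$. Therefore
\[ \rk_{S^t}(H)\le h^2+h\sum_{u\le ht}\rk_{S^u}(G), \]
and Lemma~\ref{lem:rankG} applies.
\end{proof}

\begin{prop}\label{prop:growth}
We have $s_n(G)\le 2^{O(dn)}$. Consequently, $\rk_K(H)\le \lp(K)^{O(dh)}$ for every $K=S^t$.
\end{prop}
\begin{proof}
Write $s_x=s_x(G)$. A proper subgroup of index at most $n$ is maximal in some subgroup $H$. It is then one of the $v$ point stabilisers of a primitive action of $H$ of degree $v\ge2$, where $hv\le n$. We count these actions up to equivalence, for fixed $H$ and $v$.

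If the image is conjugate into a group listed in (P), there are at most $2^{O(v)}4^{vdh}\le2^{O(dn)}$ possibilities. Otherwise $v\ge7$ and the image contains $\Alt(v)$. As $\Aut(\Alt(v))=\Sym(v)$, the action is then determined by the action of $H$ on a chief factor isomorphic to $\Alt(v)$. The permutation module over $\F_2$ shows that $\lp(\Alt(v))\le2^v$. So Lemma~\ref{lem:rankH} leaves at most $s_h\,2^{O(dhv)}\le s_{n/7}\,2^{O(dn)}$ possibilities.

There are at most $s_{n/2}$ choices for $H$ in the first case and $s_{n/7}$ in the second. Summing over $H$ and $v$, we find $a=2^{O(d)}$ such that
\[ s_n\le a^n\bigl(s_{n/2}+s_{n/7}^2\bigr)\qquad\text{for all integers }n\ge2 . \]
Since $s_1=1$, induction gives $s_n\le 2a^n(2a)^n\le(2a)^{2n}$. The second assertion now follows from Lemma~\ref{lem:rankH}.
\end{proof}

\section{The sufficient condition}\label{sec:sufficient}

We keep the assumption \eqref{eq:hyp}, and first count the pieces from which irreducible modules will be assembled.

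\begin{define}
Let $H$ act on a finite field $E$ by field automorphisms. An \emph{$H$-algebra of degree $m$} is an $E$-algebra $A\cong M_m(E)$ on which $H$ acts by ring automorphisms, extending its action on $E$. It is \emph{minimal} if $m\ge2$ and its only $H$-invariant $E$-subalgebras are $E$ and $A$. Isomorphisms of $H$-algebras are required to be $E$-linear and $H$-equivariant.
\end{define}

\begin{lem}\label{lem:minimal}
For a fixed action of $H$ on $E$, there are at most $|E|^{O(dhm)}$ isomorphism classes of minimal $H$-algebras of degree $m$.
\end{lem}
\begin{proof}
Let $A$ be minimal and let $P$ be the group of automorphisms induced on it by $H$. By the Skolem--Noether theorem, the kernel $P_0$ of the action of $P$ on $E$ is a subgroup of $A^\times/E^\times$. Suppose $P_0=1$. By Galois descent, $A$ is spanned over $E$ by $P$-fixed elements. A fixed element $x\notin E$ generates a commutative invariant subalgebra $E[x]$, which contradicts minimality.

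So $P_0$ contains a minimal normal subgroup $K$ of $P$. Let $N$ be its preimage in $A^\times$. The $E$-span of $N$ is an invariant subalgebra larger than $E$. Hence \emph{$N$ spans $A$}.

\smallskip
\emph{Case 1: $K$ is abelian}, say $K\cong(\Z/\ell\Z)^k$ with $\ell$ prime.
Each $x\in N$ is a common eigenvector for conjugation by $N$, with character $y\mapsto yxy^{-1}x^{-1}\in E^\times$. Two elements have the same character only if their quotient centralises $N$, and so lies in $E^\times$. Thus representatives for $N/E^\times$ are linearly independent, and form a basis of $A$. In particular $\ell^k=m^2$, so $m$ determines $\ell$ and $k$, and $k\le2\log_2m$.

Lift a basis of $K$ to $u_1,\dots,u_k\in N$. The monomials $u_1^{a_1}\cdots u_k^{a_k}$ with $0\le a_i<\ell$ form a basis of $A$. Their multiplication is determined by the scalars $u_i^\ell$ and $[u_i,u_j]$ for $i<j$, of which there are at most $k^2$. The action of $H$ is determined by the images of the $u_i$ under $dh$ generators. These images lie in $N$, and $|N|\le m^2|E|$. So this case contributes at most
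\[ |E|^{k^2}\bigl(m^2|E|\bigr)^{kdh}\le|E|^{O(dh\log^2m)}\le|E|^{O(dhm)} \]
classes.

\smallskip
\emph{Case 2: $K\cong S^t$ is non-abelian.}
Identify $A$ with $M_m(E)$. We claim that the action of $H$ on $A$ is determined by its action on $K$ and the embedding $\iota\colon K\to\PGL_m(E)$. Indeed, let $\sigma$ be an automorphism of $A$ that is trivial on $E$ and on $N/E^\times$. Then $x\mapsto\sigma(x)x^{-1}$ defines a homomorphism from the perfect group $K$ to $E^\times$. So $\sigma$ fixes $N$ pointwise, and $\sigma=1$. This proves the claim. Conjugating $\iota$ in $\PGL_m(E)$ does not change the isomorphism class of $A$.

As $K$ is a chief factor of $H$, there are at most $\rk_K(H)$ possibilities for the action on $K$. The embedding $\iota$ lifts to a linear representation of $\tilde S^t$ over $E$, which is absolutely irreducible because $N$ spans $A$. So there are at most $\cl(\tilde S)^t$ possibilities for $\iota$ up to conjugacy.

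An absolutely irreducible representation of a direct product over a finite field is a tensor product of absolutely irreducible representations of the factors over that field \cite{Fe}. Since $\iota$ is injective, the $t$ tensor factors here are non-trivial projective representations of $S$. Their dimensions $m_i\ge2$ satisfy $\sum m_i\le\prod m_i=m$, whence
\[ \lp(K)=\lp(S)^t\le|E|^{m_1+\dots+m_t}\le|E|^m. \]
By Lemma~\ref{lem:simple} this leaves $|E|^{O(m)}$ groups $K$. By the same lemma and Proposition~\ref{prop:growth}, each contributes at most
\[ \rk_K(H)\cl(\tilde S)^t\le\lp(K)^{O(dh)}\le|E|^{O(dhm)} \]
classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Under \eqref{eq:hyp} we must show that $r(G,F,n)\le|F|^{O(dn)}$. Let $V$ be a simple $FG$-module of dimension $n$. Write $V\cong\Ind_H^GW$ with $H$ as small as possible; then $W$ is simple. The group $H$ acts on $\End_F(W)$ by conjugation. Choose a maximal $H$-invariant subfield $E$ of $\End_F(W)$ containing $F$, and put $m=\dim_EW$. Then $A=\End_E(W)$ is an $H$-algebra of degree $m$, and
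\begin{equation}\label{eq:size}
|E|^{hm}=|W|^h=|F|^n .
\end{equation}

\emph{Every invariant $E$-subalgebra $B$ of $A$ is a full matrix algebra over $E$.} To see this, let $J$ be the radical of $B$. It is nilpotent and invariant, so $JW$ is a proper submodule of $W$, and $J=0$. Next, $H$ permutes the primitive central idempotents $\epsilon_i$ of $B$, and with them the summands of $W=\bigoplus\epsilon_iW$. It does so transitively, as $W$ is simple, so $W$ is induced from the stabiliser of a summand. By the choice of $H$ there is only one summand, and $B$ is simple. Its centre is an invariant field containing $E$, hence equals $E$. Wedderburn's theorems give the assertion.

If $A\ne E$, choose an invariant subalgebra $A_1\neq E$ of least dimension. It is a minimal $H$-algebra. By the double centraliser theorem $A=A_1\otimes_EC_A(A_1)$, and the second factor is again invariant. Repeating this, we obtain
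\[ A=A_1\otimes_E\dots\otimes_EA_j\qquad(j\ge0), \]
with $A_i$ minimal of degree $m_i$ and $\sum m_i\le\prod m_i=m$.

Now $V$ is determined by the following choices. In view of \eqref{eq:size}, each of the five can be made in at most $|F|^{O(dn)}$ ways.
\begin{enumerate}[(1)]
\item The subgroup $H$. It has index at most $n$, so Proposition~\ref{prop:growth} gives $2^{O(dn)}$ choices.
\item The extension $E/F$ and the action of $H$ on it. There are at most $n$ choices for the degree and $|E|^{dh}$ for the action. This fixes $m$.
\item The sequence $(m_1,\dots,m_j)$. Its sum is at most $m$, so there are at most $2^m$ choices.
\item The $H$-algebras $A_i$. By Lemma~\ref{lem:minimal} there are at most $\prod_i|E|^{O(dhm_i)}\le|E|^{O(dhm)}$ choices. This fixes the $H$-algebra $A$.
\item The action of $H$ on $W$. As an $A$-module, $W$ is the unique simple module $E^m$. Each of the $dh$ generators of $H$ acts on it by an additive bijection that induces a prescribed automorphism of $A$. Two such bijections differ by a map centralising $A$, that is, by a scalar in $E^\times$. So there are at most $|E|^{dh}$ choices.
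\end{enumerate}
Multiplying these bounds completes the proof.
\end{proof}

\section{The necessary condition}\label{sec:necessary}

We now drop the assumption \eqref{eq:hyp}. A crown-based power yields many small modules as soon as $\Aut(S)$ has one.

\begin{lem}\label{lem:aut}
$\Aut(S)$ has a module of size at most $\lin(S)^{O(1)}$, over a prime field, on which $S$ acts non-trivially.
\end{lem}
\begin{proof}
Since $S$ is perfect, it acts non-trivially on some composition factor of any non-trivial finite module. So it has a non-trivial simple module $W$ over a prime field with $|W|\le\lin(S)$. It suffices to find a subgroup of bounded index in $\Aut(S)$, containing $S$, with a module of size $|W|^{O(1)}$ that is non-trivial on $S$; we can then induce. For alternating groups take $S$ and $W$. Ignoring finitely many groups, we may assume that $S$ is of Lie type, so that $|W|\ge q^r$ by \eqref{eq:qr}.

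The Lie algebra in (S3) has size $q^{O(r^2)}$. This settles the cases $r<12$ and $|W|\ge q^{r^2/2}$. So let $r\ge12$ and $|W|<q^{r^2/2}$. As $2^{(q^r-1)/2}\ge q^{r^2/2}$, (S4) shows that $W$ has characteristic $p$.

Let $V$ be a simple summand of $\overline{\F}_p\otimes W$ and let $f$ be the number of its Galois conjugates. Then $\dim_{\F_p}W=f\dim V$ and $V^{(p^f)}\cong V$. Suppose that $j$ of the tensor factors of $V$ in (S5) are non-trivial. Their positions form a non-empty subset of $\Z/e\Z$ that is invariant under adding $f$, so $j\ge e/f$. Hence
\[ \frac{r^j}{j}\le\frac{\dim V}{j}\le\frac{f\dim V}{e}=\log_q|W|<\frac{r^2}{2}. \]
This forces $j=1$ and $\dim V<r^2/2$. By (S5), $V$ is a twist of the natural module or its dual.

Thus $S$ itself acts linearly on the natural module. In particular, if $\tilde S$ is $\SL_{r+1}(q)$ or $\SU_{r+1}(q)$, then its centre is trivial. So by (S3), $S$ and its field automorphisms generate a subgroup of index at most $24$ in $\Aut(S)$. This subgroup acts on the natural module, taken over $\F_q$ or $\F_{q^2}$, with field automorphisms acting coordinatewise. That module has size at most $q^{2(2r+1)}\le|W|^6$.
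\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Suppose that $r(G,F,n)\le|F|^{an}$ for all $F$ and $n$, and let $L_k$ be a quotient of $G$, with $K=S^t$. Let $M$ be the module from Lemma~\ref{lem:aut}, and $F$ its prime field. Then $L\le\Aut(S)\wr\Sym(t)$ acts on $M^t$. The perfect group $K$ acts non-trivially on $M^t$, hence on some composition factor $V$ for $L$. This $V$ is faithful, because $K$ is the only minimal normal subgroup of $L$.

The $k$ projections $L_k\to L$ have distinct kernels. So they make $V$ into $k$ pairwise non-isomorphic simple $FG$-modules, and
\[ k\le r(G,F,\dim V)\le|V|^a\le|M|^{ta}\le\lin(K)^{O(a)} . \]
The exponent does not depend on $L$ or $k$, contrary to the hypothesis of (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

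\bibitem{Ba} L. Babai, \emph{The probability of generating the symmetric group}, J. Combin. Theory Ser. A \textbf{52} (1989), 148--153.

\bibitem{Ca} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{Cl} A. H. Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math. \textbf{38} (1937), 533--550.

\bibitem{CKV} G. Corob Cook, S. Kionke and M. Vannacci, \emph{Counting irreducible modules for profinite groups}, Rev. Mat. Iberoam. \textbf{39} (2023), 1519--1566; arXiv:2110.06761.

\bibitem{CKV2} G. Corob Cook, S. Kionke and M. Vannacci, \emph{Weil zeta functions of group representations over finite fields}, arXiv:2212.03748.

\bibitem{DL} E. Detomi and A. Lucchini, \emph{Crowns and factorization of the probabilistic zeta function of a finite group}, J. Algebra \textbf{265} (2003), 651--668.

\bibitem{Fe} B. Fein, \emph{Representations of direct products of finite groups}, Pacific J. Math. \textbf{20} (1967), 45--58.

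\bibitem{FG} J. Fulman and R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GMPS} S. Guest, J. Morris, C. E. Praeger and P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694.

\bibitem{JP} A. Jaikin-Zapirain and L. Pyber, \emph{Random generation of finite and profinite groups and group enumeration}, Ann. of Math. \textbf{173} (2011), 769--814.

\bibitem{Je} U. Jezernik, \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\bibitem{KV} S. Kionke and M. Vannacci, \emph{Positively finitely related profinite groups}, Israel J. Math. \textbf{225} (2018), 743--770.

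\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge Univ. Press, 1990.

\bibitem{LaS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LS} M. W. Liebeck and A. Shalev, \emph{Bases of primitive linear groups}, J. Algebra \textbf{252} (2002), 95--113.

\bibitem{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem{LuS} A. Lubotzky and D. Segal, \emph{Subgroup growth}, Progr. Math. 212, Birkh\"auser, 2003.

\bibitem{PrS} C. E. Praeger and J. Saxl, \emph{On the orders of primitive permutation groups}, Bull. London Math. Soc. \textbf{12} (1980), 303--307.

\bibitem{PyS} L. Pyber and A. Shalev, \emph{Asymptotic results for primitive permutation groups}, J. Algebra \textbf{188} (1997), 103--124.

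\bibitem{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\end{thebibliography}

\end{document}
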